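# The Complexity of Fixed-Priority Schedulability in Recurrent Task Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Fixed-Priority Schedulability (FPS) is the problem of deciding whether recurrent tasks always meet their deadlines under preemptive fixed-priority scheduling on one processor. Its exact complexity has been open for sporadic tasks with arbitrary deadlines and for periodic tasks with offsets. We prove that both cases are $\Pi_2^P$-complete. The first remains so when no deadline exceeds $1+\varepsilon$ periods, and the second when every deadline equals its period. With unary parameters, the sporadic case is coNP-complete, so it has no pseudo-polynomial algorithm unless $\mathrm P=\mathrm{NP}$. Partitioned scheduling in either model is $\Sigma_3^P$-complete, already on two processors. All results hold whether priorities are supplied, rate-monotonic, or freely chosen. The reductions read truth assignments from timestamps through the Chinese Remainder Theorem. The job under analysis fixes the universal variables, and its possible completion times range over the existential ones.

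**Keywords:** real-time scheduling, fixed priorities, arbitrary deadlines, offsets, partitioned scheduling, polynomial hierarchy

## 1. Introduction

For sporadic tasks whose deadlines do not exceed their periods, fixed-priority analysis needs to examine only one job of each task. That simplification is lost when a deadline exceeds its period, or when tasks are released periodically from different offsets. The exact tests for these two models may examine exponentially many jobs and solve an NP-hard problem for each. We ask whether both sources of difficulty are inherent.

We show that they are: FPS is $\Pi_2^P$-complete in both models. Assigning the tasks to processors adds a third quantifier, which is also inherent.

### 1.1 Motivation

Deadlines longer than periods model activities that may buffer their input. Offsets model activities that are deliberately staggered. Exact fixed-priority tests for these features date to Lehoczky (1990) and Leung and Whitehead (1982), and both take exponential time in the worst case.

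The known lower bounds leave room for much better tests. For arbitrary deadlines, they exclude neither a pseudo-polynomial algorithm nor short certificates of schedulability. We rule out both under standard assumptions.

### 1.2 Problem Overview

A task has an execution time $C$, a relative deadline $D$, and a period $T$. A sporadic task releases jobs at least $T$ apart. A periodic task releases them exactly $T$ apart, starting at a given offset. The processor always runs a pending job of highest priority. FPS asks whether every job finishes in time. Its partitioned version asks whether the tasks can be divided among several processors so that this holds on each.

### 1.3 Why the Problem Has a $\Pi_2^P$ Shape

Let $W(t)$ be the most work that higher-priority sporadic tasks can release in an interval of length $t$. A task $(C,D,T)$ is schedulable exactly when
$$
\forall q\ge1\quad \exists t\in(0,(q-1)T+D]:\qquad qC+W(t)\le t .
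$$
One player names a job, and the other answers with a time by which the required work fits. The class $\Pi_2^P$ consists of the problems with this $\forall\exists$ form, where both moves have polynomial length and the final test takes polynomial time. Choosing a partition first gives the $\exists\forall\exists$ form of $\Sigma_3^P$.

### 1.4 Contributions

- We prove that FPS is $\Pi_2^P$-complete for sporadic tasks with arbitrary deadlines. The previous lower bound was weak NP-hardness.
- We prove that the same problem is coNP-complete under unary encoding, even if only one task has $D>T$.
- We prove that FPS is $\Pi_2^P$-complete for periodic tasks with offsets and implicit deadlines. The previous lower bounds were NP-hardness and coNP-hardness.
- We prove that partitioned FPS is $\Sigma_3^P$-complete in both models. The previous lower bounds were at most $\Sigma_2^P$-hardness.

### 1.5 Organization

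Section 2 discusses earlier work. Sections 3 and 4 give the model and the upper bounds. Section 5 outlines the reductions. Sections 6 and 7 treat sporadic tasks, Section 8 periodic tasks, and Section 9 partitioning. Section 10 bounds the size of the constructions and gives the unary reduction. Section 11 collects the main result, and Sections 12 and 13 close the paper.

## 2. Related Work

The relevant literature supplies exact tests, lower bounds on one processor, and classifications higher in the polynomial hierarchy.

### 2.1 Fixed-Priority Schedulability Tests

Liu and Layland (1973) introduced rate-monotonic analysis. Response-time analysis decides the constrained-deadline sporadic case in pseudo-polynomial time (Joseph and Pandya, 1986). Lehoczky (1990) and Tindell et al. (1994) extended the exact test to arbitrary deadlines. Fisher and Baruah (2005) gave a polynomial-time test for that model which is approximate in processor speed. Audsley (2001) showed how to assign priorities optimally, starting from the lowest.

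### 2.2 Complexity of Uniprocessor Scheduling

Leung and Whitehead (1982) proved coNP-hardness for periodic tasks with offsets. They reduced from simultaneous congruences, which Baruah et al. (1990) later proved strongly NP-complete.

Eisenbrand and Rothvoß (2008) proved that computing response times is NP-hard, by relating it to Diophantine approximation. Ekberg and Yi (2017) proved that FPS itself is NP-complete for implicit- and constrained-deadline sporadic tasks; see also Ekberg (2020). To our knowledge, the NP-hardness inherited from this case was the best lower bound for arbitrary deadlines.

Section 8 borrows two ideas from this line of work. Its boosters adapt the boosting tasks of Ekberg and Yi (2015b). Reading requests backward from a deadline, as though they were demands, follows Ekberg and Yi (2017).

### 2.3 Polynomial-Hierarchy Classifications

Ekberg and Baruah (2021) placed partitioned fixed-priority scheduling in $\Sigma_3^P$ and proved $\Sigma_2^P$-hardness for several variants with offsets. They left the exact classification open. We do not claim the binary upper bounds of Section 4 as new, and prove them only to keep the paper self-contained.

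Our starting point is the proof by Harbourne et al. (2026) that value-based task selection under earliest-deadline-first (EDF) scheduling is $\Sigma_2^P$-complete. Building on Ekberg and Yi (2015a), they read a truth assignment from the residues of a time index and turn local patterns of residues into spikes of demand. They encode an outer choice by a pair of selector tasks on two prime coordinates. We use all three ideas.

In their reduction, a single player chooses the whole time index. Ours must divide it between two opposing players. For sporadic tasks we also cannot use their deadline shifts, because deadlines of higher-priority tasks have no effect on interference.

## 3. Model and Problem Definition

This section defines the task models and derives the criterion used in every later proof.

### 3.1 Task Model

**Definition 1 (Tasks).** A task is a triple $(C,D,T)$ of positive integers. Each of its jobs needs at most $C$ units of execution within $D$ units of its release. A *sporadic* task releases jobs at nonnegative times at least $T$ apart. A *periodic* task also has an integer offset $O\ge0$ and releases jobs at $O,O+T,O+2T,\dots$

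A deadline is *implicit* if $D=T$ and *constrained* if $D\le T$. The *utilization* of a task is $C/T$. *Synchronous release* means periodic release with all offsets zero.

Tasks are independent and fully preemptive, and have distinct priorities. Jobs of one task run in release order. A *rate-monotonic* (RM) order gives shorter periods higher priority. We use the following theorem of Liu and Layland (1973): implicit-deadline tasks with total utilization at most $\ln2$ meet all deadlines under RM, whatever their release times.

### 3.2 Deadline-Miss Criterion

Fix all releases and execution requirements. Let $J$ be a job of task $\tau$, with release $r$ and absolute deadline $d$. For $a\le r$ and $t>a$, let $I(a,t)$ be the higher-priority work released in $[a,t)$ plus the work of $\tau$ released in $[a,r]$.

**Lemma 1 (Miss criterion).** The following are equivalent.

1. $J$ misses its deadline.
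2. Some $a\in[0,r]$ satisfies $I(a,t)>t-a$ for all $t\in(a,d]$.
3. Some $a\in[0,r]$ satisfies $I(a,t)>t-a$ for all $t\in(r,d]$.

If every job released before $r$ has finished by $r$, one may take $a=r$.

*Proof.* Call a job relevant if it belongs to a higher-priority task, or belongs to $\tau$ and is released by $r$. Let $a$ be the last time in $[0,r]$ by which all relevant jobs released strictly earlier have finished.

If $J$ misses, then at each $t\in(a,d]$ some relevant job released before $t$ is unfinished. The processor therefore spends all of $[a,t)$ on relevant jobs released in $[a,t)$ without completing them. This gives (2), which implies (3).

If instead $J$ finishes at $f\in(r,d]$, then all work counted by $I(a,f)$ is executed in $[a,f)$, for any $a\le r$. Thus (3) fails. ∎

The criterion is monotone in the execution requirements, so we assume that every job uses its full $C$. It also shows that the schedulability of $\tau$ depends only on the *set* of higher-priority tasks, and that enlarging this set cannot help. If $\tau$ and these tasks have total utilization above one, then (3) holds with $a=0$ and large $r$ under periodic release, so $\tau$ is unschedulable.

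The *request function* of a set of sporadic tasks is $W(t)=\sum_j\lceil t/T_j\rceil C_j$.

**Lemma 2 (Sporadic criterion; Lehoczky, 1990).** Let $\tau=(C,D,T)$ be sporadic, and let $W$ be the request function of the higher-priority tasks. Say that an index $q\ge1$ *passes* if $qC+W(t)\le t$ for some $t\in(0,(q-1)T+D]$.

- (a) $\tau$ is schedulable if and only if every index passes. If an index fails, $\tau$ misses a deadline under synchronous release.
- (b) If indices $1,\dots,Q$ pass and $QC+W(\bar t)\le\bar t$ for some $0<\bar t\le QT$, then every index passes.

*Proof.* Suppose a job misses, and take $a$ from Lemma 1(2). If $q$ jobs of $\tau$ are released in $[a,r]$, then $d-a\ge(q-1)T+D$ and $I(a,a+t)\le qC+W(t)$. Hence $q$ fails. Conversely, if $q$ fails, the $q$th synchronous job satisfies Lemma 1(2) with $a=0$.

For (b), $W$ is subadditive. So if $t$ is a witness for $q$, then $t+\bar t$ is a witness for $q+Q$. ∎

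### 3.3 FPS Decision Problems

**Definition 2 (FPS).** Given a task system, FPS asks whether every job meets its deadline on one processor, under every permitted release sequence. *Partitioned FPS* also receives a number of identical processors. It asks whether the tasks can be divided so that each processor receives a yes-instance of FPS.

Each problem has three *priority variants*: the order is supplied, it is RM, or it may be chosen freely. Numbers are binary unless stated otherwise.

## 4. Membership in $\Pi_2^P$

A witness of unschedulability consists of a job and the start of an interval in which the processor is too busy to finish it.

**Theorem 1.** In both task models and all priority variants, FPS is in $\Pi_2^P$ and partitioned FPS is in $\Sigma_3^P$. With unary parameters, FPS is in coNP.

*Proof.* By Lemma 2(a), it suffices to treat periodic tasks. Fix an order and a task $\tau$. Let $U$ be the utilization of $\tau$ and the tasks above it. The case $U>1$ is detected directly, so assume $U\le1$. Let $H$ be the least common multiple of the periods and $O$ the largest offset.

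If $\tau$ is unschedulable, choose a pair $(a,r)$ satisfying Lemma 1(3) with $r$ minimal. Releases are integral, so we may round $a$ up and test only integers $t$.

If $a\ge O+H$, then $(a-H,r-H)$ is also a witness. Hence $a<O+H$. If $r\ge O+2H$, replacing $r$ and $t$ by $r-H$ and $t-H$ lowers $I$ by $UH$ and lowers $t-a$ by $H$. Then $(a,r-H)$ is a witness. Hence $r<O+2H$.

Thus $a$, $r$, and $t$ have polynomial length, and unschedulability is in $\Sigma_2^P$. With unary parameters, the $D$ values of $t$ can be enumerated, so unschedulability is in NP.

For free priorities we use Audsley's argument. No order works exactly when there is a nonempty set $S$ in which every task is unschedulable below the rest of $S$. Indeed, given such a set, its lowest member fails in any order. If there is no such set, priorities can be assigned successfully from the bottom up. Guessing $S$ and one witness per member gives the same bounds.

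Finally, guessing a partition adds one outer existential quantifier. ∎

## 5. Reduction Overview

The two main constructions share a logical encoding and a list of proof obligations.

### 5.1 Source Problem and Reduction Idea

We reduce from formulas
$$
\exists X\,\forall Y\,\exists Z\ \psi(X,Y,Z),
$$
where $\psi$ is in conjunctive normal form and each clause has at most three literals, on distinct variables. Deciding truth is $\Sigma_3^P$-complete, and it is $\Pi_2^P$-complete when $X$ is empty (Stockmeyer, 1976; Wrathall, 1976). We assume that $Y$, $Z$, and the clause list are nonempty.

Let $X=\{x_1,\dots,x_n\}$. Introduce two *rail* variables $t_i,f_i$ for each $x_i$. Replace the literal $x_i$ by $t_i$ and $\neg x_i$ by $f_i$, and add the clause $\neg t_i\vee\neg f_i$. Call the resulting formula $F$, and let $m$ be its number of clauses. The *inner* variables are the rails and the variables in $Z$.

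Assign the first primes $p_v\ge5$ to the variables of $Y$ and the inner variables, one to each. An integer $x$ makes $v$ true exactly when $p_v\mid x$. Let $\Phi(x)$ be the number of clauses of $F$ that $x$ makes false. Put
$$
P=\prod_{v\in Y}p_v,\qquad R=\prod_{v\text{ inner}}p_v .
$$

A *selection* $A$ is a set of rails. Following Harbourne et al., it is *well formed* if it contains exactly one of $t_i,f_i$ for each $i$. An integer $x$ is *good for $A$* if $\Phi(x)=0$ and $p_v\mid x$ for all $v\in A$. A selection is *winning* if every residue class modulo $P$ contains an integer that is good for it.

**Lemma 3 (Encoding).** The source formula is true if and only if some well-formed selection is winning.

*Proof.* Well-formed selections correspond to assignments to $X$. A good integer makes each selected rail true, and the added clauses then make the other rail false.

A class modulo $P$ fixes an assignment to $Y$, and every assignment arises in this way. By the Chinese Remainder Theorem (CRT), each class contains integers realizing every assignment to the inner variables. ∎

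Let $w_0=\prod_{v\text{ rail}}(p_v+1)$. Define weights
$$
w_{t_i}=w_{f_i}=3^{i-1}w_0,\qquad w(A)=\sum_{v\in A}w_v,\qquad \kappa=\sum_{i=1}^n3^{i-1}w_0 .
$$
By uniqueness of ternary expansions, $A$ is well formed exactly when $w(A)=\kappa$. For the uniprocessor results $X$ is empty, so $A=\varnothing$ and $\kappa=0$.

### 5.2 Constructions at a Glance

Each construction contains a task called the *probe*, which is the only task that can have lowest priority. A job of the probe determines a class modulo $P$. The job can finish in time exactly when that class contains a good integer.

**Definition 3 (Realization).** A *realization* consists of a task set $\Gamma_0$, an implicit-deadline *selector* task $\tau_v$ for each rail $v$, and a positive integer $\Lambda$. Writing $\Gamma_A=\Gamma_0\cup\{\tau_v:v\in A\}$, we require the following.

- **(R1)** For well-formed $A$, the set $\Gamma_A$ is schedulable under RM if $A$ is winning, and under no order otherwise.
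- **(R2)** If $w(A)>\kappa$, then $\Gamma_A$ is schedulable under no order.
- **(R3)** Selector $\tau_v$ has utilization $w_v/\Lambda$, the selectors together have utilization at most $1/2$, and each task of $\Gamma_0$ has utilization greater than $\kappa/\Lambda$.

### 5.3 Reduction Roadmap

Lemmas 8 and 11 give realizations by sporadic and periodic tasks, respectively. When $X$ is empty, (R1) and Lemma 3 yield $\Pi_2^P$-hardness. For general $X$, Lemma 12 converts any realization into a partitioning instance. Throughout, $z\bmod b$ denotes the residue in $\{0,\dots,b-1\}$.

## 6. CRT Request Gadgets

A sporadic request function is a positive combination of ceilings, with no offsets. This section shows that it can nevertheless evaluate $\Phi$ when sampled at multiples of $\Lambda$.

### 6.1 Relevant Test Lengths

**Lemma 4 (Grid).** Let $\delta\mid\Lambda$. Suppose one task has period $\Lambda$ and all other periods are multiples of $\delta$. Suppose also that, under synchronous release, the other tasks release at most $\delta$ work in any half-open interval of length $\Lambda$. If $W$ is the request function of all these tasks, $t>0$, and $x=\lceil t/\Lambda\rceil$, then
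$$
t-W(t)\le x\Lambda-W(x\Lambda).
$$

*Proof.* The difference $W(x\Lambda)-W(t)$ is the work released synchronously in $[t,x\Lambda)$. The task of period $\Lambda$ releases nothing there. If the difference is zero, the claim is immediate. Otherwise the interval contains a multiple of $\delta$, so $x\Lambda-t\ge\delta\ge W(x\Lambda)-W(t)$. ∎

### 6.2 Window Lock

Put $L=PR+1$, and call $\{jL,\dots,(j+1)L-1\}$ *block $j$*. A job will determine a block. The next function vanishes exactly when $x$ agrees with its block number modulo $P$, so it prevents the existential player from changing $Y$. Define
$$
\xi(x)=\bigl(\lfloor x/L\rfloor-x\bigr)\bmod P .
$$

**Lemma 5 (Window lock).** For every integer $x\ge0$,
$$
\xi(x)=P\lceil Rx/L\rceil-x+\lfloor x/L\rfloor .
$$

*Proof.* Write $x=jL+y$ with $0\le y<L$. Then
$$
\frac{Rx}{L}=Rj+\frac yP-\frac{y}{PL}.
$$
The subtracted term lies in $[0,1/P)$, so $\lceil Rx/L\rceil=Rj+\lceil y/P\rceil$. The right side of the claim is therefore $P\lceil y/P\rceil-y=(-y)\bmod P$. This equals $\xi(x)$ because $L\equiv1\pmod P$. ∎

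### 6.3 Signed Terms

**Lemma 6 (Positive expansion).** Given $N\ge2$ in binary, one can compute in polynomial time $O(m)$ positive integers $c_j$, rationals $\rho_j\in(0,1)$, and integers $\lambda\ge0$ and $\mu$ such that
$$
\Phi(x)+\xi(x)=\sum_jc_j\lceil\rho_jx\rceil-\lambda x+\mu\qquad(1\le x\le N).
$$

*Proof.* Let $[b\mid x]$ be the indicator of divisibility. The indicator that a clause is false is a product of at most three factors of the form $[p\mid x]$ or $1-[p\mid x]$. It expands into at most eight terms $\pm[b\mid x]$. Such a term is constant if $b=1$, and otherwise
$$
[b\mid x]=1+\lfloor x/b\rfloor-\lceil x/b\rceil .
$$
With Lemma 5, this writes $\Phi+\xi$ as a constant, the term $-x$, and a positive integer combination of terms $\pm\lfloor\alpha x\rfloor$ and $\pm\lceil\alpha x\rceil$ with rational $\alpha\in(0,1)$.

Let $\alpha$ have denominator $b$, and put $\eta=1/(bN)$. For $1\le x\le N$ we have $0<\eta x\le1/b$. Hence
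$$
\begin{aligned}
-\lfloor\alpha x\rfloor&=\lceil(1-\alpha)x\rceil-x,\\
\lfloor\alpha x\rfloor&=\lceil(\alpha+\eta)x\rceil-1,\\
-\lceil\alpha x\rceil&=\lceil(1-\alpha+\eta)x\rceil-x-1 .
\end{aligned}
$$
Every multiplier of $x$ inside a ceiling lies in $(0,1)$. Substitution gives the claim. ∎

## 7. Reduction Construction for Sporadic Tasks

We now turn each ceiling into a task. A further task, the *clock*, cancels the linear terms.

### 7.1 Assembly

Fix $\varepsilon>0$, and let $k\ge\max\{32,10/\varepsilon\}$ be a power of two. Apply Lemma 6 with $N=kL(P+1)$, and put
$$
\omega=\kappa+1,\qquad
B=\omega\Bigl(\sum_jc_j+\lambda+|\mu|+m+P\Bigr)+(L+2)\kappa,\qquad
\delta=kB .
$$

For $\rho\in(0,1)$, the *gadget* $G(c,\rho)$ is the task with execution time $c$ and with deadline and period $\Lambda/(1+\rho)$. Its request at time $x\Lambda$ is $c(x+\lceil\rho x\rceil)$. We use three families of gadgets.

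1. The tasks $G(\omega c_j,\rho_j)$ evaluate the formula and the window lock.
2. The tasks $G(B+\omega\mu,1/N)$, $G(B,1-1/L)$, and $G(2B,1-1/N)$ supply a constant, a drop in request at each block boundary, and a final drop at $N$.
3. The selectors are $\tau_v=G\bigl(w_vp_v/(p_v+1),\,1/p_v\bigr)$.

Let $\Lambda$ be $\delta$ times the product of the numerators of $1+\rho$ over all gadgets. Let $E_0$ be the total execution time in families 1 and 2. The clock and the probe are
$$
\begin{aligned}
\tau_c&=(C_c,\ \Lambda+10B,\ \Lambda),\qquad C_c=\Lambda-(E_0+\omega\lambda+3B+\kappa),\\
\tau_*&=\bigl(kB,\ ((k+2)L-1)\Lambda,\ kL\Lambda\bigr).
\end{aligned}
$$
The set $\Gamma_0$ consists of families 1 and 2, the clock, and the probe. Every task has $D\le(1+\varepsilon)T$.

The definitions give the following bounds.

- Families 1–3 have total execution time at most $5B$.
- $C_c\ge\Lambda-9B$ and $\Lambda\ge2\delta\ge64B$.
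- Every gadget period is a multiple of $\delta$ in $(\Lambda/2,\Lambda-\delta]$.

The gadgets thus release at most $10B\le\delta$ work in a half-open interval of length $\Lambda$. Lemma 4 therefore applies to the request function $W_A$ of $\Gamma_A\setminus\{\tau_*\}$.

### 7.2 Request Behavior

Define the *penalty*
$$
\pi_A(x)=\omega\bigl(\Phi(x)+\xi(x)\bigr)+\sum_{v\in A}\frac{w_v}{p_v+1}\bigl((-x)\bmod p_v\bigr).
$$
It satisfies $0\le\pi_A(x)\le\omega(m+P)+2\kappa\le B$. It is zero exactly when $x$ is good for $A$ and $x\equiv\lfloor x/L\rfloor\pmod P$.

**Lemma 7 (Request identity).** For $1\le x\le N$,
$$
W_A(x\Lambda)-x\Lambda=(w(A)-\kappa)x+\pi_A(x)+B\bigl(1-\lfloor x/L\rfloor-2\lfloor x/N\rfloor\bigr).
$$

*Proof.* By Lemma 6, families 1 and 2 request
$$
E_0x+\omega\bigl(\Phi(x)+\xi(x)+\lambda x-\mu\bigr)+(B+\omega\mu)+B(x-\lfloor x/L\rfloor)+2B(x-\lfloor x/N\rfloor).
$$
Since $p\lceil x/p\rceil=x+((-x)\bmod p)$, selector $\tau_v$ requests
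$$
w_vx+\frac{w_v}{p_v+1}\bigl((-x)\bmod p_v\bigr).
$$
The clock requests $C_cx$. Adding these expressions gives the identity. ∎

### 7.3 Correctness Proof

**Lemma 8 (Sporadic realization).** These tasks form a realization.

*Proof.* **The probe must be lowest.** If a gadget is lowest, its first index needs $t\ge C_c\ge\Lambda-9B$. Its deadline is at most $\Lambda-\delta<\Lambda-9B$. If the clock is lowest, its first index needs $t\ge C_c+kB\ge\Lambda+23B$, which also exceeds its deadline. We may therefore assume that the probe is lowest, as it is under RM.

**The first $P$ indices.** Let $w(A)\ge\kappa$ and $1\le q\le P$. The time limit for index $q$ of the probe is $((kq+2)L-1)\Lambda$. By Lemma 4, it suffices to test $t=x\Lambda$ with
$$
1\le x\le(kq+2)L-1<N .
$$
By Lemma 7, such an $x$ is a witness exactly when
$$
(w(A)-\kappa)x+\pi_A(x)+B\bigl(kq+1-\lfloor x/L\rfloor\bigr)\le0 .
$$
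All three terms are nonnegative. If $w(A)>\kappa$, the first is positive, which proves (R2).

Now let $A$ be well formed. Index $q$ passes exactly when block $kq+1$ contains a good integer congruent to $kq+1$ modulo $P$. A block contains every residue modulo $PR$, and goodness depends only on that residue. So $q$ passes exactly when the class of $kq+1$ modulo $P$ contains a good integer.

Since $\gcd(k,P)=1$, these indices cover all classes. They all pass if and only if $A$ is winning.

**The remaining indices.** Suppose $A$ is winning. Put $Q=P+1$ and $\bar t=N\Lambda$, which is $Q$ periods of the probe. Lemma 7 gives
$$
QkB+W_A(\bar t)-\bar t=\pi_A(N)-B\le0 .
$$
So index $Q$ passes, and by Lemma 2(b) all indices pass. The same inequality shows that $\Gamma_A$ has utilization at most one.

**The other tasks.** Under RM the gadgets are highest. Their total execution time, at most $5B$, is less than each of their periods. They are schedulable by Lemma 2(b) with $Q=1$.

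The gadgets have utilization $U'\le10B/\Lambda\le1/2$, and $U'+C_c/\Lambda\le1$. For index $q$ of the clock, take $t=q\Lambda+10B$. The required work is at most
$$
qC_c+U't+5B\le q\Lambda+10B=t .
$$
The clock is therefore schedulable, completing (R1).

**Utilizations.** Selector $\tau_v$ has utilization $w_v/\Lambda$, and $2\kappa/\Lambda\le1/2$. The clock and the tasks of families 1 and 2 have execution time greater than $\kappa$ and period at most $\Lambda$. The probe has utilization $B/(L\Lambda)>\kappa/\Lambda$. This proves (R3). ∎

## 8. Reduction Construction for Periodic Tasks

Offsets allow clauses to be evaluated directly. The new difficulty is that the clock of Section 7 relies on a deadline beyond its period. We replace it by low-utilization *boosters*, which leave one candidate completion time for each assignment to the inner variables. The auxiliary constants of Sections 6 and 7 are defined anew here.

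### 8.1 Booster Gadgets

Let $p_1,\dots,p_{n'}$ be the primes of the inner variables. Let $K$ be the least power of three with $K\ge8n'PR$. Put $H_i=2K^i$ for $0\le i\le n'$.

By the CRT, choose $0<a_i<2PR$ so that $a_i$ is a multiple of $2PR/p_i$ and
$$
d_i=a_iK^{i-1}\equiv1\pmod{p_i}.
$$
Then
$$
H_{i-1}\mid d_i,\qquad d_i<\frac{H_i}{8n'},\qquad d_1+\dots+d_i<K^i. \tag{1}
$$

Starting from $U_0=0$, define
$$
c_i=d_i(1-U_{i-1}),\qquad U_i=U_{i-1}+c_i/H_i .
$$
By (1) and induction, each $c_i$ is an integer in $[1,d_i]$, and $U_{n'}\le1/8$. For integers $\ell\ge0$, put
$$
g_i(\ell)=\ell-\sum_{j\le i}c_j\left(\left\lfloor\frac{\ell-d_j}{H_j}\right\rfloor+1\right),\qquad g=g_{n'} .
$$

**Lemma 9 (Booster slack).** The function $g$ is nonnegative. Its zeros are exactly the subset sums of $d_1,\dots,d_{n'}$.

*Proof.* We prove the corresponding claim for $g_i$ by induction, starting with $g_0(\ell)=\ell$. Whenever $H_i\mid h$,
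$$
g_i(\ell+h)=g_i(\ell)+(1-U_i)h .
$$
Using this identity for $i-1$ and $i$, we obtain
$$
g_i(\ell)=
\begin{cases}
g_{i-1}(\ell),&0\le\ell<d_i,\\
g_{i-1}(\ell)-c_i=g_{i-1}(\ell-d_i),&d_i\le\ell<H_i,\\
g_i(\ell-H_i)+(1-U_i)H_i>0,&\ell\ge H_i .
\end{cases}
$$
By (1), the subset sums omitting $d_i$ lie in the first range, and those containing it lie in the second. ∎

### 8.2 Assembly

Put
$$
\begin{gathered}
M=RK^{n'+1},\qquad \omega=(\kappa+1)PR,\qquad \nu=\omega m+\kappa,\\
E=2\omega m+\sum_{v\text{ rail}}2p_vw_v,\qquad \sigma=8(E+\nu)M,\qquad \Lambda=\sigma+\nu .
\end{gathered}
$$
We measure periods and offsets in *ticks* of length $\Lambda$, so that tick $y$ occurs at time $y\Lambda$. Execution times remain in ordinary time units. All deadlines are implicit.

1. **Clause tasks.** For each clause, let $b$ be the product of its primes. For each $x\in\{2,4,\dots,2b\}$, add a task with execution time $2\omega$ and period $2b$. Its offset is $x-1$ if $x$ makes the clause false, and $x$ otherwise.
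2. **Boosters.** Booster $i$ has execution time $\sigma c_i$, period $H_i$, and offset $1+K^i-d_i$.
3. **Selectors.** Task $\tau_v$ has execution time $2p_vw_v$, period $2p_v$, and offset $1$.
4. **Probe.** It has execution time $C_*=\sigma g(M)+\omega m-\kappa$, period $M$, and offset $1$.

The set $\Gamma_0$ consists of families 1, 2, and 4.

Family 1 is the full gadget of Harbourne et al., with releases shifted in place of deadlines. For every positive even $x$, each clause releases one job in the pair of ticks $\{x-1,x\}$. It uses the earlier tick exactly when $x$ makes the clause false.

We have $M\ge g(M)\ge7M/8-\sum_ic_i\ge3M/4$. It follows that $M\Lambda/2\le C_*\le M\Lambda$. Every task other than the probe has period and offset at most $M/8$ ticks.

For an integer $q\ge0$, write
$$
s=1+2Mq,\qquad e=s+M,\qquad s'=s+2M .
$$
The probe releases jobs at ticks $s$ and $e$. The job at $s$ will carry out the logical test.

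The number $M$ is an odd multiple of $K^i$. Hence $s\equiv s'\equiv1$ and $e\equiv1+K^i$ modulo $H_i$. Booster $i$ is thus released at the positive ticks congruent to $e-d_i$. For $0\le\ell\le M$,
$$
\text{the boosters release }\sigma\bigl(\ell-g(\ell)\bigr)\text{ work in ticks }[e-\ell,e). \tag{2}
$$

### 8.3 Reset Lemma

**Lemma 10 (Reset).** If $A$ is well formed, then in $\Gamma_A$ every job released before a tick of the form $1+2Mq$ finishes by that tick.

*Proof.* Nothing is released before tick 1. Assume the claim at $s$. If it failed at $s'$, the processor would be continuously busy from some tick $a\in[s,s')$, with more than $(s'-a)\Lambda$ work released in ticks $[a,s')$. We show that this cannot occur.

Put $\ell=s'-a$. In any $\ell$ consecutive ticks, the clause tasks and selectors release at most $\nu\ell+E$ work. It remains to bound the work of the boosters and the probe by $\sigma\ell-E$.

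**Case $a>e$.** No probe job is released. The releases of booster $i$ precede $s'$ by $K^i+d_i+jH_i$ ticks, for $j\ge0$. At most $\ell/K^i=2\ell/H_i$ of them lie in the interval. The boosters therefore release at most $2U_{n'}\sigma\ell\le\sigma\ell/4\le\sigma\ell-E$.

**Case $s\le a\le e$.** Write $M=(2j+1)K^i$. Booster $i$ has $2j+1$ releases in $[s,s')$, of which $j+1$ lie in $[s,e)$. By (2), the boosters and the probe release in $[e,s')$ a total of
$$
\sigma\Bigl(M-g(M)-\sum_ic_i\Bigr)+C_*\le\sigma M-\sigma+\omega m .
$$
In $[a,e)$ the boosters release $\sigma(e-a-g(e-a))$. A probe job is added only when $a=s$. In either case the work in $[a,e)$ is at most $\sigma(e-a)+\omega m$.

The sum is at most $\sigma\ell-\sigma+2\omega m\le\sigma\ell-E$. ∎

### 8.4 Correctness Proof

**Lemma 11 (Periodic realization).** These tasks form a realization.

*Proof.* **The probe must be lowest.** Its first job is pending for at least $M/2$ ticks, starting at tick 1. The first job of any other task is released no earlier than tick 1 and is due by tick $M/4$. That job misses if its task is below the probe. We may therefore assume that the probe is lowest, as it is under RM.

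**The tested jobs.** Let $w(A)\ge\kappa$. For a tick $y\in(s,e]$, define
$$
\Delta(y)=C_*+\bigl(\text{higher-priority work released in ticks }[s,y)\bigr)-(y-s)\Lambda .
$$
The higher-priority work has three parts.

- By (2), the boosters contribute $\sigma\bigl(y-s-g(M)+g(e-y)\bigr)$.
- Since $s$ is odd, the clause tasks contribute $\omega m(y-s)$ for odd $y$. For even $y$, they contribute $\omega m(y-s-1)+2\omega\Phi(y)$.
- Since $s\equiv1\pmod{2p_v}$, each selected $\tau_v$ contributes $w_v(y-s)+w_v\bigl((1-y)\bmod2p_v\bigr)$.

For odd $y$, it follows that $\Delta(y)\ge\omega m-\kappa>0$. For even $y$, we have $(1-y)\bmod2p_v=1+((-y)\bmod2p_v)$, and so
$$
\Delta(y)=\sigma g(e-y)+(w(A)-\kappa)(y-s+1)+2\omega\Phi(y)+\sum_{v\in A}w_v\bigl((-y)\bmod2p_v\bigr). \tag{3}
$$
Every term of (3) is nonnegative.

All releases occur at ticks, so only ticks need to be tested in Lemma 1. If $w(A)>\kappa$, then $\Delta$ is positive throughout, and the job released at $s$ misses. This proves (R2).

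Now let $A$ be well formed. By Lemmas 1 and 10, the job released at $s$ meets its deadline exactly when some $\Delta(y)\le0$. By (3) and Lemma 9, this happens exactly when one of the integers
$$
y_S=e-\sum_{i\in S}d_i,\qquad S\subseteq\{1,\dots,n'\},
$$
is good for $A$.

Each $y_S$ is even, lies in $(s,e]$, and is congruent to $e$ modulo $P$. Since $e\equiv1\pmod R$, the prime $p_i$ divides $y_S$ exactly when $i\in S$. These integers thus realize all inner assignments. The job succeeds exactly when the class of $e$ modulo $P$ contains a good integer.

Since $\gcd(2M,P)=1$, the ticks $e=1+M+2Mq$ cover all classes. All tested jobs succeed if and only if $A$ is winning.

**The other jobs.** A probe job released at $e$ finishes by its deadline $s'$, by Lemma 10. The remaining tasks have utilization at most $1/8+2\nu/\Lambda\le1/2<\ln2$, so they are schedulable under RM. This completes (R1).

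**Utilizations.** The selectors have utilizations $w_v/\Lambda$, totaling at most $1/2$. A clause task has utilization $\omega/(b\Lambda)$ with $b\le PR$. A booster has utilization at least $\sigma/(M\Lambda)$, and the probe at least $1/2$. Each of these three quantities exceeds $\kappa/\Lambda$, proving (R3). ∎

## 9. Selector Lock for Partitioned Scheduling

A second processor with limited spare capacity forces a well-formed selection onto the first.

**Lemma 12 (Selector lock).** From a realization, one can construct in polynomial time a partitioned instance on any fixed number of processors, at least two, with the following properties. If some well-formed selection is winning, the instance is schedulable under RM. Otherwise no partition and priority orders schedule it. All added tasks have implicit deadlines.

*Proof.* Let $H$ be twice the least common multiple of $\Lambda$ and all periods, measured in ordinary time units. Take $\Gamma_0$, all selectors, and an *anchor*
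$$
\bigl(H(1-\kappa/\Lambda),\,H,\,H\bigr).
$$
For each processor beyond the second, add a task $(H,H,H)$. Each such task needs a processor to itself, leaving two. In the periodic model, give the new tasks offset zero.

Suppose $A$ is well formed and winning. Place $\Gamma_A$ on the first processor, where it is schedulable by (R1). Place the anchor and the remaining selectors on the second. These selectors have utilization $\kappa/\Lambda\le1/2$, so they are schedulable under RM. They request exactly $H\kappa/\Lambda$ by time $H$, so the anchor is schedulable by Lemma 2(b). This sporadic guarantee also covers periodic releases.

Conversely, take a schedulable partition with the anchor on the second processor. Its spare utilization is $\kappa/\Lambda$. By (R3), all of $\Gamma_0$ is on the first processor, and the selectors on the second have weight at most $\kappa$.

The total selector weight is $2\kappa$, so the selection $A$ on the first processor has $w(A)\ge\kappa$. By (R2), equality holds. Hence $A$ is well formed, and by (R1) it is winning. ∎

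## 10. Polynomial Boundedness and Unary Encoding

The primes $p_v$ have polynomial magnitude. Section 7 creates $O(m+n)$ tasks, and Section 8 creates $O(mp_{\max}^3+n')$, where $p_{\max}$ is the largest prime. Their parameters are obtained by CRT computations and by sums, products, and quotients of polynomially many numbers of polynomial length. Both constructions therefore run in polynomial time under binary encoding.

The parameters themselves may be exponentially large. A separate reduction gives hardness with small parameters. Symbols in the rest of this section are local to it.

### 10.1 Residue Costs

Independent Set is NP-complete on graphs of maximum degree three (Garey et al., 1976). Take such a graph with $n$ vertices, none isolated, and a target $1\le\gamma\le n$. Greedily choose a proper coloring $c_v\in\{1,2,3,4\}$.

Assign to the edges the first primes greater than $2n+12$. Let $b_v$ be the product of the primes on the edges at $v$. Call $v$ *active at $y$* if $y\equiv c_v\pmod{b_v}$. Adjacent vertices cannot both be active, since their colors differ modulo the prime of their common edge.

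We also need distinct auxiliary primes $r_v^+\equiv1$ and $r_v^-\equiv-1\pmod{b_v}$. Linnik's theorem (1944) states that, when $\gcd(a,b)=1$, the least prime congruent to $a$ modulo $b$ is $O(b^c)$, for an absolute constant $c$.

Let $p^*$ be the first prime above the edge primes, and number the pairs $(v,\pm)$ by $j=1,\dots,2n$. Take $r_v^\pm$ to be the least prime congruent to $\pm1$ modulo $b_v$ and to $j$ modulo $p^*$. These primes are distinct and polynomially bounded, so they can be found by search. Each is at least $b_v-1>2n$, hence differs from $j$, and hence exceeds $p^*$.

Put
$$
\begin{gathered}
h_v=b_vr_v^+r_v^-,\qquad \zeta=(n+1)\max_vh_v,\qquad u_v=\lceil\zeta/h_v\rceil,\\
\Omega_0=\sum_vu_vc_v(r_v^++r_v^-),\qquad \Omega=\Omega_0+(n+1)\zeta .
\end{gathered}
$$
For each $v$, create four pairs of a modulus and a weight:
$$
(c_vr_v^+,\Omega),\qquad(c_vr_v^-,\Omega),\qquad(b_vr_v^+,u_vr_v^-),\qquad(b_vr_v^-,u_vr_v^+).
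$$
List all these pairs as $(m_j,w_j)$. Let $\langle y\rangle_b\in\{1,\dots,b\}$ be the least positive residue of $y$ modulo $b$. Define
$$
f(y)=\sum_jw_j\langle y\rangle_{m_j},\qquad f^*=\Omega_0+2\Omega\sum_vc_v,\qquad \theta=f^*+(n-\gamma+1)\zeta .
$$

**Lemma 13 (Residue cost).** Some multiple $y$ of $12$ has $f(y)<\theta$ if and only if the graph has an independent set of size at least $\gamma$. Moreover, $f(12)\ge\theta$.

*Proof.* Let $12\mid y$. Then $\langle y\rangle_{c_vr_v^\pm}$ is a positive multiple of $c_v$, and it equals $c_v$ exactly when $y\equiv c_v\pmod{r_v^\pm}$. Call $y$ *pinned* if all $2n$ of these congruences hold. If $y$ is not pinned, then
$$
f(y)\ge2\Omega\sum_vc_v+\Omega=f^*+(n+1)\zeta\ge\theta .
$$
This applies to $y=12$, since every $r_v^\pm$ exceeds $12$.

If $y$ is pinned, then $r_v^\pm\equiv\pm1\pmod{b_v}$ gives
$$
\langle y\rangle_{b_vr_v^\pm}=c_v+r_v^\pm\bigl((\pm(y-c_v))\bmod b_v\bigr).
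$$
The residues of $y-c_v$ and $c_v-y$ sum to zero if $v$ is active, and to $b_v$ otherwise. Therefore
$$
f(y)=f^*+\sum_{v\text{ inactive}}u_vh_v .
$$
Each summand lies in $[\zeta,\zeta+\zeta/(n+1))$. So $f(y)<\theta$ exactly when at least $\gamma$ vertices are active.

The active vertices are independent. Conversely, the numbers $b_v$ over an independent set are pairwise coprime. The CRT then gives a pinned multiple of $12$ at which all its vertices are active. ∎

### 10.2 Task Construction

**Lemma 14 (Unary reduction).** Fix $\varepsilon>0$. One can construct in polynomial time a sporadic task system with polynomially bounded parameters that is schedulable under RM if no independent set of size $\gamma$ exists, and under no order otherwise. One task has $T<D\le(1+\varepsilon)T$, and all others have implicit deadlines.

*Proof.* Put
$$
\bar w=\sum_jw_j,\qquad E=\sum_jw_jm_j,\qquad B=E-\theta,\qquad \Lambda=12E .
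$$
Every $m_j$ exceeds $12$, so $E>12\bar w=f(12)\ge\theta$. In particular, $B\ge1$. Let $k$ be the least power of two exceeding both $1/\varepsilon$ and every $m_j$. Create

- a task $(w_jm_j,\,Em_j,\,Em_j)$ for each $j$;
- a clock $(\Lambda-12\bar w-B,\,\Lambda,\,\Lambda)$;
- a probe $(kB,\,(k+1)\Lambda,\,k\Lambda)$.

All parameters are positive and polynomially bounded.

Let $W$ be the request function of the tasks other than the probe. Lemma 4 applies with $\delta=E$. From $b\lceil y/b\rceil=y+b-\langle y\rangle_b$ we obtain
$$
x\Lambda-W(x\Lambda)=B(x-1)+f(12x)-\theta\le Bx, \tag{4}
$$
where the inequality uses $f\le E$.

**The other tasks.** At $x=1$, equation (4) gives $W(\Lambda)\le\Lambda$. Under RM the probe is lowest, so all other tasks are schedulable by Lemma 2(b).

If some other task is lowest, its first index requires $kB+W(t)\le t$ for some $t\le E\max_jm_j$. By Lemma 4 and (4), this would imply $kB\le Bx$ for some $x<k$. Hence the probe must be lowest.

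**The probe.** By Lemma 4 and (4), index $q$ passes exactly when some $1\le x\le kq+1$ satisfies
$$
f(12x)-\theta\ge B(kq+1-x).
$$
A witness $x\le kq$ requires $f(12x)\ge\theta+B=E$. This forces $x=kq$ and $m_j\mid12kq$ for all $j$. In that case $f(12(kq+1))=f(12)\ge\theta$, so $kq+1$ is also a witness. Thus index $q$ passes exactly when $f(12(kq+1))\ge\theta$.

On multiples of $12$, the function $f$ depends only on the residue modulo the product of the edge primes and auxiliary primes. That product is coprime to $12k$, so $12(kq+1)$ takes every such residue. Lemma 13 completes the proof. ∎

## 11. Main Result

**Theorem 2.** Fix $\varepsilon>0$. The following hold in each of the three priority variants.

1. FPS is $\Pi_2^P$-complete for sporadic tasks with arbitrary deadlines. It remains so when every task has $D\le(1+\varepsilon)T$ and only two have $D>T$.
2. With unary parameters, FPS for sporadic tasks is coNP-complete. It remains so when every task has $D\le(1+\varepsilon)T$ and only one has $D>T$.
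3. FPS is $\Pi_2^P$-complete for periodic tasks with offsets, with implicit, constrained, or arbitrary deadlines.
4. Partitioned FPS is $\Sigma_3^P$-complete for the task classes in (1) and (3). This holds for every fixed number of processors, at least two, and when that number is part of the input.

*Proof.* Theorem 1 gives all upper bounds. For hardness in (1) and (3), take $X$ empty and combine Lemma 3 with Lemmas 8 and 11. Lemma 14 gives (2). For (4), allow general $X$ and apply Lemma 12 to either realization. Section 10 shows that the reductions take polynomial time.

In each reduction, yes-instances are schedulable under RM and no-instances are schedulable under no order. The same instances therefore serve all three priority variants. ∎

## 12. Discussion

In the models of Theorem 2(1) and (3), neither schedulability nor unschedulability has polynomial-size, efficiently checkable certificates unless the polynomial hierarchy collapses. Under the same assumption, neither can be expressed by an efficiently generated integer linear program of polynomial size. By Lemma 2(a), the sporadic results also hold for synchronous periodic tasks.

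The restriction $D\le T$ is a sharp boundary for sporadic tasks. With it, FPS is in NP and has a pseudo-polynomial algorithm. Letting one deadline exceed its period by an arbitrarily small fixed fraction removes the algorithm unless $\mathrm P=\mathrm{NP}$. Letting two do so makes the problem $\Pi_2^P$-complete.

Our instances have utilization equal or very close to one. We do not classify the problems when utilization is bounded by a constant below one, and we do not address partitioned EDF scheduling.

## 13. Conclusion

Uniprocessor fixed-priority schedulability is $\Pi_2^P$-complete once deadlines may exceed periods or periodic tasks may have offsets. Partitioning raises both problems to $\Sigma_3^P$-completeness, and the sporadic uniprocessor problem stays coNP-hard with unary parameters. The common mechanism is a CRT timestamp whose universal coordinates are fixed by a job and whose existential coordinates are chosen with its completion time.

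## References

Audsley, N. C. (2001). On priority assignment in fixed priority scheduling. *Information Processing Letters* 79(1).

Baruah, S., Rosier, L., and Howell, R. (1990). Algorithms and complexity concerning the preemptive scheduling of periodic, real-time tasks on one processor. *Real-Time Systems* 2(4).

Eisenbrand, F., and Rothvoß, T. (2008). Static-priority real-time scheduling: Response time computation is NP-hard. *RTSS*.

Ekberg, P. (2020). Rate-monotonic schedulability of implicit-deadline tasks is NP-hard beyond Liu and Layland's bound. *RTSS*.

Ekberg, P., and Baruah, S. (2021). Partitioned scheduling of recurrent real-time tasks. *RTSS*.

Ekberg, P., and Yi, W. (2015a). Uniprocessor feasibility of sporadic tasks with constrained deadlines is strongly coNP-complete. *ECRTS*.

Ekberg, P., and Yi, W. (2015b). Uniprocessor feasibility of sporadic tasks remains coNP-complete under bounded utilization. *RTSS*.

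Ekberg, P., and Yi, W. (2017). Fixed-priority schedulability of sporadic tasks on uniprocessors is NP-hard. *RTSS*.

Fisher, N., and Baruah, S. (2005). A fully polynomial-time approximation scheme for feasibility analysis in static-priority systems with arbitrary relative deadlines. *ECRTS*.

Garey, M. R., Johnson, D. S., and Stockmeyer, L. (1976). Some simplified NP-complete graph problems. *Theoretical Computer Science* 1(3).

Harbourne, C., Fisher, N., Yang, K., Ekberg, P., Baruah, S., and Guo, Z. (2026). The complexity of value optimization in sporadic task systems. arXiv:2610.34725.

Joseph, M., and Pandya, P. (1986). Finding response times in a real-time system. *The Computer Journal* 29(5).

Lehoczky, J. P. (1990). Fixed priority scheduling of periodic task sets with arbitrary deadlines. *RTSS*.

Leung, J. Y.-T., and Whitehead, J. (1982). On the complexity of fixed-priority scheduling of periodic, real-time tasks. *Performance Evaluation* 2(4).

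Linnik, Yu. V. (1944). On the least prime in an arithmetic progression. I. The basic theorem. *Matematicheskii Sbornik* 15(57).

Liu, C. L., and Layland, J. W. (1973). Scheduling algorithms for multiprogramming in a hard-real-time environment. *Journal of the ACM* 20(1).

Stockmeyer, L. J. (1976). The polynomial-time hierarchy. *Theoretical Computer Science* 3(1).

Tindell, K. W., Burns, A., and Wellings, A. J. (1994). An extendible approach for analyzing fixed priority hard real-time tasks. *Real-Time Systems* 6(2).

Wrathall, C. (1976). Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science* 3(1).
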